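\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Minimum Weight Euclidean $(1+\eps)$-Spanners: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T\'oth proved that any $n$ points in the unit cube $[0,1]^d$ have a Euclidean $(1+\eps)$-spanner of weight $O_d(\eps^{(1-d^2)/d}n^{(d-1)/d})$, and that this bound is tight. We give a short, self-contained proof that treats all dimensions at once. For each of $O_d(\eps^{1-d})$ directions and each dyadic scale, we tile space with boxes of aspect ratio $\Theta_d(1/\eps)$ and add at most one edge per nonempty box. The stretch bound follows from the triangle inequality, and the weight bound from counting boxes.
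\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S\subset\R^d$ be a finite set, and let $G=(S,E)$ be a graph in which the weight of an edge $pq$ is its Euclidean length $\|pq\|$. We call $G$ a \emph{$(1+\eps)$-spanner} for $S$ if any two points $a,b\in S$ are joined in $G$ by a path of weight at most $(1+\eps)\|ab\|$. The \emph{weight} $\|G\|$ is the total weight of the edges, and the \emph{lightness} of $G$ is $\|G\|$ divided by the weight of a minimum spanning tree (MST) of $S$. The constants in $O_d(\cdot)$, $\Omega_d(\cdot)$, and $\Theta_d(\cdot)$ depend only on $d$.

\paragraph{Lightness and Minimum Weight.}
Le and Solomon~\cite{LeS} showed that lightness $O_d(\eps^{-d}\log\eps^{-1})$ is always attainable, and Few~\cite{Few} showed that an MST of $n$ points in $[0,1]^d$ has weight $O_d(n^{(d-1)/d})$. The product of these two bounds overestimates the weight that a spanner needs. The right order of magnitude is given by the main theorem of T\'oth~\cite{Toth}.

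\begin{theorem}[T\'oth~\cite{Toth}]\label{thm:cube}
Let $d\in\N$, $\eps\in(0,1]$, and $n\geq 2$. Any $n$ points in $[0,1]^d$ have a $(1+\eps)$-spanner of weight
\begin{equation}\label{eq:main}
O_d\left(\eps^{(1-d^2)/d}\,n^{(d-1)/d}\right).
\end{equation}
This bound is tight whenever $n\geq\eps^{1-d}$.
\end{theorem}

We have made the ranges of the parameters explicit. Any fixed $\eps>1$ reduces to $\eps=1$. For $n<\eps^{1-d}$, the complete graph gives the better bound $O_d(n^2)$, which is then tight as well (Lemma~\ref{lem:LB}).

The upper bound in~\cite{Toth} comes from a pruned Yao-graph with two levels of cones, of apertures $\Theta(\sqrt{\eps})$ and $\Theta(\eps)$. Its stretch analysis takes seven geometric lemmas. Its weight analysis takes seven more, which charge the edges to empty sectors and control how these sectors overlap. The argument is carried out in the plane, and sketched for $d\geq 3$.

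\paragraph{Contributions.}
We give a new proof of the upper bound that consists of two short lemmas, works for all $d\geq 2$ at once, and uses no earlier result on spanners. The main observation is that a single edge of length $\Theta(r)$ can serve, in a given direction, all points in a box of length $r$ and width $\Theta_d(\eps r)$. Indeed, a detour through this edge costs a small multiple of $\eps r$, while an induction on distances gains $\eps r$ because the edge itself has stretch $1$. The boxes can then be taken from a fixed tiling, so there are no overlaps to analyze. The number of nonempty boxes is at most $n$, and it is $O_d(\eps^{1-d}r^{-d})$ by volume. Summation over all scales and directions gives~\eqref{eq:main}.

For the lower bound, we keep the construction of~\cite{Toth}, which repeats a configuration of Le and Solomon~\cite{LeS}, and verify it in full in every dimension. The separate results of~\cite{Toth} on the integer lattice are not considered here.

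\paragraph{Related Previous Work.}
The ingredients of our construction have appeared before. Induction on distances is the standard way to analyze cone-based spanners~\cite{Clarkson,Keil} and spanners from well-separated pairs~\cite{CK}. T\'oth~\cite{Toth} already lets an edge $pq$ serve the points in a thin region behind $p$, with the same inductive step as ours; his regions have length $\Theta(\sqrt{\eps})\|pq\|$ and are chosen adaptively. Chang et al.~\cite{Chang} cut space into strips of relative width $\eps$, in $O_d(\eps^{1-d})$ directions, to construct tree covers.

The closest construction is due to Fung and T\'oth~\cite{FT}, who bound the number of edges in bichromatic $(3+\eps)$-spanners. They use rotated and scaled tilings by rectangles of aspect ratio $\Theta(\eps^{-1/2})$, join a rightmost point near one tile to a leftmost point near another, and argue by induction on distances. In their work on average stretch, Bhowmick, Milenkovi\'c, and Solomon~\cite{BMS} also keep the extreme points of thin cells and count edges by counting cells. They bound the length of a monotone walk in terms of its sideways movement, as we do in~\eqref{eq:detour}. Our contribution is to show that a bare version of this scheme, with one edge per tile, already attains the optimal weight in Theorem~\ref{thm:cube}.

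\paragraph{Organization.}
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:alg} describes the spanner and bounds its stretch, and Section~\ref{sec:cube} bounds its weight. Section~\ref{sec:con} discusses other norms.

For $d=1$, the path through the points in sorted order has stretch $1$ and weight at most $1$, and weight $1$ is necessary if $0,1\in S$. From now on, we assume $d\geq 2$ and $\eps\in(0,1]$.

\section{Lower Bound in the Unit Cube}\label{sec:lower}

We place the points in the hyperplanes $\R^{d-1}\times\{i\}$, $i\in\Z$, which we call \emph{layers}. The first lemma checks the empty ellipse condition of~\cite{Toth} for steep edges between consecutive layers.

\begin{lemma}\label{lem:forced}
Let $S\subset\R^{d-1}\times\Z$ be finite, and let $a=(x,i)$ and $b=(y,i+1)$ be points of $S$ with $\|xy\|\leq\frac12$. Suppose that each of $a$ and $b$ is at distance at least $3\eps$ from all other points of $S$ in its own layer. Then $ab$ is an edge of every $(1+\eps)$-spanner for $S$.
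\end{lemma}
\begin{proof}
Note that $1\leq\|ab\|<\frac32$. It suffices to show that $\|ac\|+\|cb\|>(1+\eps)\|ab\|$ for all $c\in S\setminus\{a,b\}$. If $c$ is in neither of the two layers, this follows from $\|ac\|+\|cb\|\geq 3$. Otherwise we may assume, by symmetry, that $c$ is in the layer of $a$. Let $e=(b-a)/\|ab\|$. The last coordinate of $c-a$ is zero, so $\langle c-a,e\rangle\leq\|ac\|\cdot\|xy\|/\|ab\|\leq\frac12\|ac\|$. Hence
\[
\|ac\|+\|cb\|\geq\|ac\|+\langle b-c,e\rangle
\geq\|ab\|+\tfrac12\|ac\|
\geq\|ab\|+\tfrac32\,\eps
>(1+\eps)\|ab\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LB}
For every $n\geq 2$, there is a set of $n$ points in $[0,1]^d$ for which every $(1+\eps)$-spanner has weight $\Omega_d\big(\min\{\eps^{(1-d^2)/d}n^{(d-1)/d},\,n^2\}\big)$.
\end{lemma}
\begin{proof}
Define the positive integers
\[
m=\min\left\{\left\lceil\frac{1}{6\eps\sqrt d}\right\rceil,\ \left\lfloor\Big(\frac n2\Big)^{1/(d-1)}\right\rfloor\right\},
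\qquad M=m^{d-1},
\qquad k=\left\lfloor\Big(\frac{n}{2M}\Big)^{1/d}\right\rfloor .
\]
The grid $X=\{3\eps j: j=0,\ldots,km-1\}^{d-1}$ splits into $k^{d-1}$ cubical \emph{blocks} of $M$ points, each of diameter $3\eps(m-1)\sqrt{d-1}\leq\frac12$. The set $X\times\{0,\ldots,k\}$ has at most $2k^dM\leq n$ points, and it lies in $[0,4k]^d$ because $3\eps m\leq 4$. Extend it to a set $S$ of exactly $n$ points by adding arbitrary points of $[0,4k]^{d-1}\times\{k+1\}$.

By Lemma~\ref{lem:forced}, every $(1+\eps)$-spanner for $S$ has an edge between $(x,i)$ and $(y,i+1)$ whenever $x$ and $y$ are in the same block and $0\leq i<k$. These are $k^dM^2$ edges of weight at least $1$. After scaling $S$ by $1/(4k)$ into the unit cube, their total weight is at least
\[
\tfrac14\,k^{d-1}M^2=\Omega_d\left(M^{(d+1)/d}\,n^{(d-1)/d}\right).
\]
The lemma follows, since $M=\Omega_d(\min\{\eps^{1-d},n\})$.
\end{proof}

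\section{Spanner Algorithm: One Edge per Tile}\label{sec:alg}

Let $S$ be a set of $n$ points in $[0,1]^d$, and put $\delta=\eps/32$.

\subsection{Tile Spanner Algorithm}\label{ssec:alg}

\paragraph{Definitions.}
A \emph{scale} is a number $r=2^j\leq\sqrt d$ with $j\in\Z$. The set $U$ of \emph{directions} is a maximal set of unit vectors whose pairwise angles exceed $\theta=\arctan\delta$. By maximality, every nonzero vector makes an angle of at most $\theta$ with some $u\in U$. The spherical caps of angular radius $\theta/2$ around the directions are disjoint, so $|U|=O_d(\eps^{1-d})$.

Fix a direction $u$ and a scale $r$; see Fig.~\ref{fig:tile}. For $x\in\R^d$, let $h(x)=\langle x,u\rangle$, and let $x'=x-h(x)u$ be the projection of $x$ to the hyperplane $u^\perp$. Partition $\R^d$ into a grid of half-open boxes, called \emph{$(u,r)$-tiles}, that have side length $r$ in direction $u$ and side length $\delta r/\sqrt d$ in $d-1$ orthogonal directions. Any two points $x,y$ in the same tile satisfy
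\begin{equation}\label{eq:tile}
|h(x)-h(y)|\leq r\qquad\text{and}\qquad\|x'y'\|\leq\delta r.
\end{equation}
Finally, define the \emph{target} of a point $p$ to be the cylinder
\[
Z_{u,r}(p)=\big\{x\in\R^d:\ r\leq h(x)-h(p)\leq 4r\ \text{ and }\ \|p'x'\|\leq 5\delta r\big\}.
\]

\paragraph{Algorithm \textsc{TileSpanner}$(S,\eps)$.}
Start with the empty graph $G$ on $S$. For every direction $u$, every scale $r$, and every $(u,r)$-tile $T$ that meets $S$, do the following, breaking ties arbitrarily.
\begin{enumerate}
\item Let $p$ be a point of $S\cap T$ that maximizes $h$.
\item If $S\cap Z_{u,r}(p)\neq\emptyset$, let $q$ be a point of this set that minimizes $h$, and add the edge $pq$ to $G$.
\end{enumerate}

Every edge $pq$ added at scale $r$ satisfies
\begin{equation}\label{eq:length}
r\leq\|pq\|\leq 4r+5\delta r\leq 5r.
\end{equation}
In particular, only finitely many scales contribute edges.

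\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[fill=black!10] (0,-0.1) rectangle (2,0.1);
\draw[fill=black!4] (3.6,-0.95) rectangle (9.6,1.05);
\coordinate (a) at (0.3,-0.05);
\coordinate (p) at (1.6,0.05);
\coordinate (q) at (4.3,-0.5);
\coordinate (b) at (7.5,0.5);
\draw[dashed] (a)--(p);
\draw[very thick] (p)--(q);
\draw[dashed] (q)--(b);
\foreach \v in {a,p,q,b} \fill (\v) circle (1.4pt);
\node[below=3pt] at (a) {$a$};
\node[above=2pt] at (p) {$p$};
\node[below=1pt] at (q) {$q$};
\node[right=1pt] at (b) {$b$};
\node[left] at (0,0) {$T$};
\node at (8.8,-0.65) {$Z_{u,r}(p)$};
\draw[->] (0,0.85)--(1,0.85) node[right] {$u$};
\draw[<->] (0,-0.7)--(2,-0.7) node[midway,below] {$r$};
\end{tikzpicture}
\caption{The edge $pq$ added for a tile $T$. The dashed segments stand for paths given by induction.}
\label{fig:tile}
\end{figure}

\subsection{Stretch Analysis}\label{ssec:stretch}

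\begin{lemma}\label{lem:stretch}
The graph $G=\textsc{TileSpanner}(S,\eps)$ is a $(1+\eps)$-spanner for $S$.
\end{lemma}
\begin{proof}
Let $d_G$ denote the shortest path distance in $G$. We prove $d_G(a,b)\leq(1+\eps)\|ab\|$ for all $a,b\in S$ by induction on $\|ab\|$, which takes finitely many values. The case $a=b$ is trivial.

For $a\neq b$, choose a direction $u$ within angle $\theta$ of $b-a$. Then $0<h(b)-h(a)\leq\sqrt d$ and $\|a'b'\|\leq\delta\,(h(b)-h(a))$, so there is a scale $r$ with
\begin{equation}\label{eq:choice}
2r\leq h(b)-h(a)\leq 4r\qquad\text{and}\qquad\|a'b'\|\leq 4\delta r.
\end{equation}
Let $p$ be the point chosen in the $(u,r)$-tile that contains $a$. By this choice and~\eqref{eq:tile}, we have $0\leq h(p)-h(a)\leq r$ and $\|a'p'\|\leq\delta r$. Together with~\eqref{eq:choice}, this gives $b\in Z_{u,r}(p)$. The algorithm therefore adds an edge $pq$ with $q\in Z_{u,r}(p)$ and
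\[
h(a)\leq h(p)\leq h(q)\leq h(b).
\]
Apply the triangle inequality $\|xy\|\leq|h(x)-h(y)|+\|x'y'\|$ to the segments $ap$, $pq$, and $qb$. The differences in $h$ add up to $h(b)-h(a)\leq\|ab\|$, and the three projections have lengths at most $\delta r$, $5\delta r$, and $10\delta r$. Since $r\leq\|pq\|$, we obtain
\begin{equation}\label{eq:detour}
\|ap\|+\|pq\|+\|qb\|\leq\|ab\|+16\,\delta r\leq\|ab\|+\frac{\eps}{2}\,\|pq\|.
\end{equation}
Thus $\|ap\|+\|qb\|\leq\|ab\|-(1-\frac\eps2)\|pq\|<\|ab\|$, and the induction hypothesis applies to both $ap$ and $qb$. As $(1+\eps)(1-\frac\eps2)\geq 1$ for $\eps\in(0,1]$, we conclude that
\begin{align*}
d_G(a,b)&\leq(1+\eps)\big(\|ap\|+\|qb\|\big)+\|pq\|\\
&\leq(1+\eps)\|ab\|-(1+\eps)\left(1-\frac\eps2\right)\|pq\|+\|pq\|
\ \leq\ (1+\eps)\|ab\|.\qedhere
\end{align*}
\end{proof}

\section{Weight Analysis in the Unit Cube}\label{sec:cube}

\begin{lemma}\label{lem:weight}
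The graph $G=\textsc{TileSpanner}(S,\eps)$ has weight $O_d(\eps^{(1-d^2)/d}n^{(d-1)/d})$.
\end{lemma}
\begin{proof}
Put $\rho=(\eps^{1-d}/n)^{1/d}$. Fix a direction $u$, and let $n_r$ be the number of $(u,r)$-tiles that meet $S$. These tiles are disjoint, so $n_r\leq n$. Each has volume $\Theta_d(\eps^{d-1}r^d)$, and diameter at most $2r\leq 2\sqrt d$ by~\eqref{eq:tile}. Since they meet $[0,1]^d$, they all lie in a cube of side length $1+4\sqrt d$. Comparing volumes yields
\[
n_r=O_d\big(\eps^{1-d}r^{-d}\big)=O_d\big(n\,(\rho/r)^d\big).
\]
By~\eqref{eq:length}, each of these tiles contributes weight at most $5r$. We use the first bound on $n_r$ for $r\leq\rho$, and the second for $r>\rho$. The edges added for direction $u$ then have total weight at most
\[
\sum_r 5r\,n_r
\leq O_d(n\rho)\cdot\left(\sum_{r\leq\rho}\frac r\rho+\sum_{r>\rho}\Big(\frac\rho r\Big)^{d-1}\right)
=O_d(n\rho).
\]
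Here each of the two geometric series is at most $2$, because $r$ ranges over powers of two and $d\geq 2$. Summation over the $O_d(\eps^{1-d})$ directions gives
\[
\|G\|=O_d\big(\eps^{1-d}\,n\rho\big)=O_d\left(\eps^{(1-d^2)/d}\,n^{(d-1)/d}\right).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:stretch} and~\ref{lem:weight} prove the upper bound~\eqref{eq:main}. For $n\geq\eps^{1-d}$, the minimum in Lemma~\ref{lem:LB} is attained by its first term, which matches~\eqref{eq:main}. This completes the proof of Theorem~\ref{thm:cube}.

\section{Conclusions}\label{sec:con}

T\'oth~\cite{Toth} asked for generalizations to other norms. Since our stretch analysis rests on the triangle inequality, the upper bound~\eqref{eq:main} extends to every fixed norm $N$ on $\R^d$. Choose $\kappa\geq 1$ with $\|v\|/\kappa\leq N(v)\leq\kappa\|v\|$ for all $v$, and run the same algorithm with $\delta=\eps/(40\kappa^2)$. Inequality~\eqref{eq:detour} becomes
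\begin{align*}
N(p-a)+N(q-p)+N(b-q)
&\leq\big(h(b)-h(a)\big)N(u)+16\kappa\delta r\\
&\leq N(b-a)+20\kappa\delta r
\ \leq\ N(b-a)+\frac\eps2\,N(q-p),
\end{align*}
where the second step uses~\eqref{eq:choice}. The induction, now on $N(b-a)$, is unchanged, and the weight bound grows by a factor that depends only on $d$ and $\kappa$. We make no claim about tightness for other norms.

Our argument does not settle another question from~\cite{Toth}, namely whether the greedy spanner also attains the bound~\eqref{eq:main}.

\end{document}
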